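\documentclass[11pt]{scrartcl}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Truthful and Envy-Free Cake Cutting\\ With Almost No Disposal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider deterministic cake cutting mechanisms for strategic agents with piecewise constant valuations. When the whole cake has to be allocated, truthfulness and envy-freeness are known to be incompatible already for two agents, and previous positive results apply only to restricted classes of valuations. We show that an arbitrarily small amount of disposal removes the conflict. For any number of agents and any $\delta>0$, we construct a mechanism that is exactly truthful and exactly envy-free for all piecewise constant valuations, discards length at most $\delta$ per breakpoint of the valuations, and gives every agent her proportional share up to $\delta$ times the total variation of her density. The main ingredient is a truthful and envy-free mechanism that guarantees each of $n$ agents the value of her worst piece of length $1/n$. We obtain it from an auction in which the agents bid the logarithms of their densities.
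\end{abstract}

\section{Introduction}

Suppose that a plot of land or a stretch of machine time is to be shared among agents who disagree about which of its parts are valuable. Can we divide it so that nobody prefers another agent's share to her own, and nobody can gain by lying about her preferences? The first requirement, \emph{envy-freeness}, is the central fairness notion in the theory of \emph{cake cutting} \cite{Pro16,Ste48}. The second, \emph{truthfulness}, is what allows us to trust that an allocation is fair with respect to the real preferences and not merely the reported ones. Each requirement is easy to meet by itself: envy-free allocations always exist, and a mechanism that ignores the reports cannot be manipulated.

Chen et al.~\cite{CLPP13} were the first to obtain both with a deterministic mechanism. Their agents have \emph{piecewise uniform} valuations, that is, each agent either wants a part of the cake or does not. They asked whether the same can be done for \emph{piecewise constant} valuations, which allow different degrees of interest and can approximate any integrable density. Bei, Huzhang, and Suksompong~\cite{BHS20} drew attention to the role of \emph{free disposal}, the mechanism's freedom to leave cake unallocated. They showed that disposal is unnecessary for two agents with piecewise uniform valuations, and they posed the piecewise constant question, for two agents, both with and without disposal.

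The version without disposal was answered negatively by Bu, Song, and Tao~\cite{BST23}. They proved that no truthful mechanism for two agents is \emph{proportional}, meaning that it gives each agent half of her value for the cake, and an envy-free allocation of the whole cake is always proportional. Once disposal is allowed, however, envy-freeness no longer implies proportionality, and their theorem does not exclude it. Of course, discarding everything is truthful and envy-free. The real question is therefore how much must be discarded. To our knowledge, it was not known whether a truthful and envy-free mechanism can even give positive value to two agents who both like every part of the cake. Is the impossibility result a sign that truthful and envy-free mechanisms are useless for general valuations, or does it concern only the last few crumbs?

\subsection{Our Results}

We show that, for valuations of any bounded complexity, it concerns only the crumbs. All of our mechanisms are deterministic, and their truthfulness and envy-freeness are exact. Our main result (Theorem~\ref{thm:main}) states that for any number of agents $n$ and any positive integer $m$, there is a truthful and envy-free mechanism for all piecewise constant valuations with the following guarantees.
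\begin{itemize}
\item If the reported densities have $b$ breakpoints in total, the discarded cake has length at most $b/m$.
\item An agent whose density has total variation $V$ receives her proportional share up to an additive error of $V/(nm)$.
\item An agent whose density is positive everywhere receives positive value.
\end{itemize}
The parameter $m$ can be as large as we like. This answers the question of \cite{BHS20} with disposal in the affirmative, for every number of agents; see Table~\ref{table:summary}. By \cite{BST23}, already for two agents the disposal cannot be eliminated, and the error in the second guarantee cannot be made arbitrarily small for all valuations at once.

\begin{table}[t]
\centering
\begin{tabular}{| c | c | c | c |}
\hline
\textbf{Valuations} & \textbf{Agents} & \textbf{Discarded cake} & \textbf{Existence} \\ \hline
Piecewise uniform & any $n$ & parts valued by no agent & Yes \cite{CLPP13} \\ \hline
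Piecewise uniform & $2$ & none & Yes \cite{BHS20} \\ \hline
Piecewise constant & $2$ & none & No \cite{BST23} \\ \hline
Piecewise constant & any $n$ & at most $\delta$ per breakpoint & Yes (Theorem~\ref{thm:main}) \\ \hline
\end{tabular}
\caption{Existence of deterministic, truthful, and envy-free mechanisms. The last row holds for every $\delta>0$.}
\label{table:summary}
\end{table}

In Section~\ref{sec:two}, we illustrate the approach with a short mechanism for two agents (Theorem~\ref{thm:two}). Section~\ref{sec:many} contains the core of the paper: a truthful and envy-free mechanism for any number of agents that gives each agent at least the value of her worst piece of length $1/n$ (Theorem~\ref{thm:many}). Each agent picks her favorite piece from a menu determined by the other agents. The menus must be generous enough to prevent envy, yet restrictive enough that the picks never overlap, and we build them from an auction on the logarithms of the densities.

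In Section~\ref{sec:grid}, we run this mechanism on each cell of a fine grid to obtain the main result. We also show that if pieces may be arbitrary measurable sets, then one mechanism has all of the above properties and gives positive value to every agent with a nonzero valuation (Theorem~\ref{thm:measurable}).

\subsection{Related Work}

Apart from piecewise uniform valuations \cite{BHS20,CLPP13}, deterministic truthful and envy-free mechanisms are known when each agent wants a single interval \cite{AFGST17} and when the densities are monotone \cite{BST23}. For general piecewise constant valuations, the theorem of Bu et al.~\cite{BST23} was preceded by impossibility results under additional requirements such as connectedness and non-wastefulness \cite{AY14,BCHTW17,ML17}. There are also strong impossibility results in the Robertson--Webb query model \cite{BM15,KLP13}; we work with direct revelation. Randomized mechanisms can be envy-free and truthful in expectation \cite{CLPP13,MT10}. In a setting without incentives, Segal-Halevi et al.~\cite{SHA16} used disposal to obtain fast envy-free protocols that give every agent positive value.

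The closest relative of our construction is the Partial Allocation mechanism of Cole et al.~\cite{CGG13} for homogeneous divisible goods, from which we take the idea that discarded resources can play the role of VCG payments after taking logarithms. Their mechanism gives an agent the same fraction of each good in her bundle. This does not carry over to a cake, since any such fraction must be an actual set, and an agent may value precisely that set. We take logarithms of densities instead of utilities, and we let the agent choose which part she keeps. Lemma~\ref{lem:clone} is in the spirit of the envy-freeness of VCG for bidders with equal capacities \cite{CFFKO10,Leo83}, and its proof uses the translation submodularity of discrete convex analysis \cite{Mur03}. Lemma~\ref{lem:convex} is an instance of the known fact that positively homogeneous submodular functions are convex \cite{Kon03,MM08}; we include a proof.

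\section{Preliminaries}
\label{sec:prelim}

The cake is the interval $[0,1]$, and a \emph{piece} is a finite union of intervals. We write $|S|$ for the length of $S$ and ignore sets of length zero. There are $n\ge2$ agents $a_1,\dots,a_n$. Agent $a_i$ has a piecewise constant \emph{density} $f_i:[0,1]\to\R_{\ge0}$ with finitely many \emph{breakpoints}, which are the points where its value changes. Her value for $S$ is $v_i(S)=\int_S f_i$, and she is \emph{hungry} if $f_i$ is positive everywhere. The total variation $\Var(f_i)$ is the sum of the absolute values of the jumps of $f_i$. For a density $f$, let
\[
w_n(f):=\min\Big\{\int_S f \;:\; |S|=1/n\Big\}
\]
be the value of the worst piece of length $1/n$.

An \emph{allocation} $(A_1,\dots,A_n)$ consists of pairwise disjoint pieces. The cake outside these pieces is \emph{discarded}. A \emph{mechanism} maps each profile $(f_1,\dots,f_n)$ to an allocation.

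\begin{definition}
A mechanism is
\begin{itemize}
\item \emph{truthful}, if no agent can increase her value by changing her report, whatever the other agents report;
\item \emph{envy-free}, if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$ on every profile;
\item \emph{anonymous}, if the value that an agent receives depends only on her own density and on the multiset of the other densities.
\end{itemize}
\end{definition}

We will establish truthfulness through \emph{menus}. Suppose that for each $i$ there is a family of pieces $\cS_i$ that depends only on the reports of the other agents, and that $a_i$ always receives a member of $\cS_i$ with the highest reported value. Then the mechanism is truthful, because a misreport can only lead to another member of $\cS_i$.

We write $x_+=\max\{x,0\}$, and we use $\vee$ and $\wedge$ for pointwise maximum and minimum. Integrals of functions on the cake are over $[0,1]$ unless a domain is given.

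\section{A Truthful Mechanism for Two Agents}
\label{sec:two}

This section serves as an illustration and is not needed later. We assume that there are two agents and that all densities, true or reported, are positive.

\begin{framed}
\noindent
\textbf{Mechanism~1} (for two hungry agents) \\

\noindent
\emph{Step~1:} Sort the cake in decreasing order of $f_1/f_2$, breaking ties from left to right. \\

\noindent
\emph{Step~2:} Give $a_1$ the initial segment in this order that is worth $w_2(f_2)$ to $a_2$. Give $a_2$ the final segment that is worth $w_2(f_1)$ to $a_1$.
\end{framed}

\begin{theorem}
\label{thm:two}
For two hungry agents, Mechanism~1 is truthful and envy-free, and it gives each agent $a_i$ value at least $w_2(f_i)$.
\end{theorem}

\begin{proof}
The initial segment of length $1/2$ is worth at least $w_2(f_2)$ to $a_2$, so it contains $A_1$. Likewise, the final segment of length $1/2$ contains $A_2$. The two pieces are therefore disjoint.

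Let $\cS_1=\{S: v_2(S)\le w_2(f_2)\}$. Maximizing $v_1$ over this menu is a fractional knapsack problem, and $A_1$ is its greedy solution. Hence $a_1$ cannot gain by misreporting. Moreover, $\cS_1$ contains a piece of length $1/2$, namely the worst such piece for $a_2$. This gives
\[
v_1(A_1)\ge w_2(f_1)=v_1(A_2).
\]
The argument for $a_2$ is symmetric.
\end{proof}

Three features of this proof will persist. The menu of an agent depends only on the other reports. Her favorite piece in the menu fits inside her part of a partition into pieces of equal length. Finally, envy is ruled out by a number, here $w_2(f_1)$, that separates her own value from her value for anything in another agent's menu.

\section{Extension to Multiple Agents}
\label{sec:many}

With three or more agents, the harm that one agent does by taking a piece depends on how the others rearrange the rest of the cake. We measure this harm with an auxiliary auction. Until Section~\ref{sec:zeros}, we assume that all agents are hungry, and we write $F_j=\log f_j$.

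\subsection{The Mechanism}

Fix an agent $a_i$. For a piecewise constant function $B:[0,1]\to\R$, let
\begin{equation}
\label{eq:primal}
D_i(B):=\max\Big\{\int_T B+\sum_{j\ne i}\int_{X_j}F_j\Big\},
\end{equation}
where the maximum is over pairwise disjoint pieces $T$ and $(X_j)_{j\neq i}$ such that $|X_j|=1/n$ for all $j\ne i$. Thus $D_i(B)-D_i(0)$ is the VCG utility of a bidder with value density $B$ who competes against the logarithms of the other densities. This is a finite linear program, whose variables are the lengths taken from the intervals on which $B$ and all $F_j$ with $j\ne i$ are constant. By linear programming duality,
\begin{equation}
\label{eq:dual}
D_i(B)=\min_{(y_j)_{j\ne i}}\bigg\{\int \max\Big\{0,\;B,\;\max_{j\ne i}(F_j+y_j)\Big\}-\frac1n\sum_{j\ne i}y_j\bigg\},
\end{equation}
where the $y_j$ range over $\R$. We call the integrand in \eqref{eq:dual} the \emph{price} for $B$ at $y$.

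For a positive piecewise constant function $h$, define
\begin{equation}
\label{eq:u}
u_i(h):=\int_{-\infty}^{\infty}\big(D_i(\log h-s)-D_i(0)\big)\,e^s\,ds .
\end{equation}
We will repeatedly use the following identities, valid for all $\alpha,\beta>0$:
\begin{equation}
\label{eq:identity}
\begin{aligned}
\int_{-\infty}^\infty(\log\alpha-s)_+\,e^s\,ds&=\alpha,\\
\int_{-\infty}^\infty\big((\log\alpha-s)_+-(\log\beta-s)_+\big)_+\,e^s\,ds&=(\alpha-\beta)_+ .
\end{aligned}
\end{equation}
From \eqref{eq:primal} we have $0\le D_i(B)-D_i(0)\le\int B_+$. Hence the integral in \eqref{eq:u} converges, and $0\le u_i(h)\le\int h$. Informally, a bidder with density $h$ acquires more and more cake as $s$ decreases, and $u_i(h)$ is her value if she keeps the fraction $e^{-p}$ of each bit that she acquires at price $p$.

A \emph{block} for $a_i$ is a maximal interval on which all densities $f_j$ with $j\ne i$ are constant. Let $\cH_i$ be the finite-dimensional cone of positive functions that are constant on each block. The menu of $a_i$ is
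\[
\cS_i:=\Big\{S \;:\; \int_S h\le u_i(h)\text{ for all }h\in\cH_i\Big\}.
\]
It depends only on the reports of the other agents. It restricts how much $a_i$ takes from each block, but not which part of the block she takes.

\begin{framed}
\noindent
\textbf{Mechanism~2} (for $n$ agents) \\

\noindent
\emph{Step~1:} Among all partitions $(P_1,\dots,P_n)$ of the cake into pieces of length $1/n$, choose one that maximizes $\sum_{j}\int_{P_j}\log f_j$. \\

\noindent
\emph{Step~2:} Give each agent $a_i$ her most valuable piece among the members of $\cS_i$ that are contained in $P_i$.
\end{framed}

Ties are broken by any fixed rule. Both steps maximize a linear function of finitely many lengths over a nonempty compact set, so the mechanism is well defined, and its pieces are clearly disjoint. Its extension to densities that take the value zero is given in Section~\ref{sec:zeros}.

\begin{theorem}
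\label{thm:many}
For any number of agents with piecewise constant valuations, Mechanism~2 is truthful, envy-free, and anonymous. It gives each agent $a_i$ value at least $w_n(f_i)$, and it allocates the entire cake whenever all densities are constant.
\end{theorem}

\subsection{Analysis for Hungry Agents}

Since $P_i$ depends on the report of $a_i$, truthfulness requires us to show that the restriction to $P_i$ in Step~2 costs her nothing. We first record some properties of $u_i$.

\begin{lemma}
\label{lem:basic}
For all positive piecewise constant functions $h$ and $h'$,
\begin{itemize}
\item[(a)] $u_i(h)\le u_i(h')+\int(h-h')_+$;
\item[(b)] $u_i(h)\ge w_n(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
At any $y$, the price for $B$ exceeds the price for $B'$ by at most $(B_+-B'_+)_+$. So \eqref{eq:dual} gives $D_i(B)\le D_i(B')+\int(B_+-B'_+)_+$. Taking $B=\log h-s$ and $B'=\log h'-s$ and integrating against $e^s$, we obtain (a) from \eqref{eq:identity}.

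For (b), take pieces $(X_j)_{j\ne i}$ that attain $D_i(0)$, and let $R$ be the rest of the cake, so that $|R|=1/n$. Choosing $T=R\cap\{B>0\}$ in \eqref{eq:primal} shows that $D_i(B)-D_i(0)\ge\int_R B_+$. By \eqref{eq:identity}, $u_i(h)\ge\int_R h\ge w_n(h)$.
\end{proof}

In particular, $u_i$ is monotone and $1$-Lipschitz with respect to the $L^1$ norm.

\begin{lemma}
\label{lem:convex}
The function $u_i$ is positively homogeneous and convex on $\cH_i$.
\end{lemma}

\begin{proof}
Shifting $s$ by $\log c$ in \eqref{eq:u} gives $u_i(ch)=c\,u_i(h)$ for all $c>0$.

Next, let $y$ and $y'$ attain the minimum in \eqref{eq:dual} for $B$ and $B'$, with prices $p$ and $p'$. The price for $B\vee B'$ at $y\vee y'$ is $p\vee p'$, and the price for $B\wedge B'$ at $y\wedge y'$ is at most $p\wedge p'$. Hence
\[
D_i(B\vee B')+D_i(B\wedge B')\le D_i(B)+D_i(B').
\]
Integrating, we find that $u_i$ is submodular: $u_i(h\vee h')+u_i(h\wedge h')\le u_i(h)+u_i(h')$.

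It remains to show that a continuous, positively homogeneous, and submodular function $u$ on $\R_{>0}^d$ is convex. Suppose first that $u$ is smooth. Fix $h$ and put $c_{kl}=h_kh_l\,\partial_k\partial_l u(h)$. Submodularity gives $c_{kl}\le0$ for $k\ne l$. Differentiating Euler's identity $\sum_l h_l\,\partial_lu=u$ gives $\sum_l c_{kl}=0$ for each $k$. Therefore, for all $\xi\in\R^d$,
\[
\sum_{k,l}c_{kl}\,\xi_k\xi_l=-\sum_{k<l}c_{kl}(\xi_k-\xi_l)^2\ge0,
\]
so the Hessian of $u$ is positive semidefinite. In general, average the functions $h\mapsto u(e^{\eta_1}h_1,\dots,e^{\eta_d}h_d)$ over $\eta$ with respect to a smooth probability density supported near $0$. The average is smooth, positively homogeneous, and submodular, and hence convex. It converges pointwise to $u$ as the support shrinks to $0$, so $u$ is convex as well.
\end{proof}

The next lemma connects the menu of $a_i$ to the partition from Step~1.

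\begin{lemma}
\label{lem:cell}
There exists $\pi\in\cH_i$ such that $f_i\ge\pi$ on $P_i$, $f_i\le\pi$ outside $P_i$, and
\[
u_i(h\vee\pi)\le u_i(h)+\int_{P_i}(\pi-h)_+\qquad\text{for all }h\in\cH_i .
\]
\end{lemma}

\begin{proof}
By complementary slackness for the linear program in Step~1, there are real numbers $y^*_1,\dots,y^*_n$ such that $F_j+y^*_j=\max_k(F_k+y^*_k)$ on $P_j$ for every $j$. Define $\pi\in\cH_i$ by
\[
\log\pi:=\max_{j\ne i}\,(F_j+y_j^*-y_i^*).
\]
On $P_i$ we have $\log\pi\le F_i$. On $P_j$ with $j\ne i$ we have $\log\pi=F_j+y_j^*-y_i^*\ge F_i$.

Fix $h$ and $s$, and put $B=\log h-s$ and $C=\log\pi-s$. Let $y$ attain the minimum in \eqref{eq:dual} for $B$, with price $p$. Set $y'_j=\max\{y_j,\;y_j^*-y_i^*-s\}$ for $j\ne i$. The price for $B\vee C$ at $y'$ is $p\vee C$, so
\[
D_i(B\vee C)-D_i(B)\le\int(C-p)_+-\frac1n\sum_{j\ne i}(y_j'-y_j).
\]
On $P_j$ with $j\ne i$, we have $C=F_j+y_j^*-y_i^*-s$ and $p\ge F_j+y_j$, and so $(C-p)_+\le y'_j-y_j$. Since $|P_j|=1/n$, the contribution of these pieces is canceled by the last sum. On $P_i$, the inequality $p\ge B_+$ gives $(C-p)_+\le(C_+-B_+)_+$. Hence
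\[
D_i(B\vee C)-D_i(B)\le\int_{P_i}(C_+-B_+)_+ .
\]
Integrating against $e^s$ and applying \eqref{eq:identity} completes the proof.
\end{proof}

Now define
\begin{equation}
\label{eq:U}
U_i:=\inf_{h\in\cH_i}\Big\{u_i(h)+\int(f_i-h)_+\Big\}.
\end{equation}
For every $S\in\cS_i$ and $h\in\cH_i$ we have $v_i(S)\le\int_S h+\int(f_i-h)_+\le u_i(h)+\int(f_i-h)_+$. Therefore
\begin{equation}
\label{eq:weak}
v_i(S)\le U_i\qquad\text{for all }S\in\cS_i .
\end{equation}
We show that the mechanism attains this bound.

\begin{lemma}
\label{lem:optimal}
The piece $A_i$ chosen in Step~2 satisfies $v_i(A_i)=U_i$.
\end{lemma}

\begin{proof}
Partition $P_i$ into finitely many intervals $I$ on which all $n$ densities are constant. Describe a piece $S\subseteq P_i$ by the vector $z=(|S\cap I|)_I$, which ranges over a compact box. For $h\in\cH_i$, the quantity
\[
L(z,h):=u_i(h)+\int_S(f_i-h)
\]
depends on $S$ only through $z$. It is affine in $z$, and by Lemmas~\ref{lem:basic} and~\ref{lem:convex} it is continuous and convex in $h$. By homogeneity, $\inf_hL(z,h)$ equals $v_i(S)$ if $S\in\cS_i$ and equals $-\infty$ otherwise. The minimax theorem \cite{Sio58}, which applies because $z$ ranges over a compact convex set and $h$ over a convex set, now yields
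\[
v_i(A_i)=\max_z\inf_hL(z,h)=\inf_h\max_zL(z,h)=\inf_{h\in\cH_i}\Big\{u_i(h)+\int_{P_i}(f_i-h)_+\Big\}.
\]

Take $\pi$ from Lemma~\ref{lem:cell} and any $h\in\cH_i$. On $P_i$, where $f_i\ge\pi$, we have
\[
(f_i-h)_+=(\pi-h)_++\big(f_i-(h\vee\pi)\big)_+ .
\]
Outside $P_i$, where $f_i\le\pi$, the last term vanishes. It follows that
\begin{align*}
u_i(h)+\int_{P_i}(f_i-h)_+
&=u_i(h)+\int_{P_i}(\pi-h)_++\int\big(f_i-(h\vee\pi)\big)_+\\
&\ge u_i(h\vee\pi)+\int\big(f_i-(h\vee\pi)\big)_+\;\ge\; U_i .
\end{align*}
So $v_i(A_i)\ge U_i$, and \eqref{eq:weak} gives equality.
\end{proof}

We turn to envy. The quantity $u_j(f_i)$ describes a bidder with density $f_i$ whose competitors include $a_i$ instead of $a_j$. The following lemma thus says that no competitor is worse than a copy of oneself.

\begin{lemma}
\label{lem:clone}
For all $i\ne j$, we have $u_j(f_i)\le u_i(f_i)$.
\end{lemma}

\begin{proof}
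Fix $s$ and put $B=F_i-s$. By \eqref{eq:u}, it is enough to prove that
\begin{equation}
\label{eq:exchange}
D_j(B)+D_i(0)\le D_i(B)+D_j(0).
\end{equation}
Let $y=(y_k)_{k\ne i}$ attain the minimum for $D_i(B)$ in \eqref{eq:dual}, with price $p$. Let $y'=(y'_k)_{k\ne j}$ attain the minimum for $D_j(0)$, with price $p'$. Put $d=(-s-y'_i)_+$, and put $d_k=\min\{d,(y_k-y'_k)_+\}$ for $k\notin\{i,j\}$. Define $z=(z_k)_{k\neq i}$ and $z'=(z'_k)_{k\neq j}$ by
\[
z_j=y_j-d,\qquad z_k=y_k-d_k,\qquad z'_i=y'_i+d,\qquad z'_k=y'_k+d_k\qquad(k\notin\{i,j\}).
\]
The coordinates of $z$ and $z'$ together have the same sum as those of $y$ and $y'$. Let $q'$ be the price in the formula for $D_j(B)$ at $z'$, and let $q$ be the price in the formula for $D_i(0)$ at $z$. To prove \eqref{eq:exchange}, it suffices to show that $q+q'\le p+p'$ pointwise.

Since $z'_i=\max\{y'_i,-s\}$, we have
\[
B\le F_i+z'_i=(F_i+y'_i)\vee B\le p\vee p'.
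\]
Furthermore, $z'_k\le\max\{y_k,y'_k\}$ for $k\notin\{i,j\}$, and $z'_k\le y'_k+d$ for all $k\ne j$. As prices are nonnegative, we obtain
\[
q'\le(p'+d)\wedge(p\vee p').
\]
Similarly, $z_j=y_j-d$ and $z_k=\max\{y_k-d,\min\{y_k,y'_k\}\}$ for $k\notin\{i,j\}$, so
\[
q\le(p-d)\vee(p\wedge p').
\]
These two bounds add up to $p+p'$. Indeed, where $p\le p'$ they equal $p'$ and $p$. Where $p>p'$, they equal $p'+t$ and $p-t$ with $t=\min\{d,p-p'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many} for hungry agents]
By \eqref{eq:weak} and Lemma~\ref{lem:optimal}, each agent receives a most valuable member of her whole menu $\cS_i$. Hence the mechanism is truthful. It is anonymous because $U_i$ depends only on $f_i$ and the multiset of the other densities.

Lemma~\ref{lem:basic}(a) and \eqref{eq:U} give $u_i(f_i)\le U_i$. For $j\ne i$ we have $f_i\in\cH_j$ and $A_j\in\cS_j$, so Lemma~\ref{lem:clone} yields
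\[
v_i(A_j)\le u_j(f_i)\le u_i(f_i)\le U_i=v_i(A_i).
\]
This is envy-freeness. By Lemma~\ref{lem:basic}(b), we also have $v_i(A_i)\ge w_n(f_i)$. If all densities are constant, this forces $|A_i|\ge1/n$ for every $i$, so nothing is discarded.
\end{proof}

\subsection{Densities That Take the Value Zero}
\label{sec:zeros}

We extend Mechanism~2 to an arbitrary profile by a limit. Let $f_j^\eps=f_j\vee\eps$, where $\eps>0$ is smaller than every positive value taken by the densities. This changes neither the breakpoints nor the cones $\cH_i$. We mark all objects associated with the profile $(f_1^\eps,\dots,f_n^\eps)$ with the superscript $\eps$.

Call a maximal interval on which all $n$ densities are constant a \emph{segment}. The vectors $(|A_i^\eps\cap I|)_{i,I}$, indexed by agents and segments, have a nonempty compact set of limit points as $\eps\to0$. The mechanism selects the lexicographically smallest limit point and cuts consecutive intervals of the corresponding lengths from each segment. This gives an allocation $(A_1,\dots,A_n)$. On a hungry profile, the lengths are the same as before.

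\begin{proof}[Proof of Theorem~\ref{thm:many} in general]
Along some sequence $\eps\to0$, we have $|A_j^\eps\cap I|\to|A_j\cap I|$ for all $j$ and $I$, and hence $v_i^\eps(A_j^\eps)\to v_i(A_j)$. Envy-freeness, the bound $v_i(A_i)\ge w_n(f_i)$, and the claim about constant densities all pass to this limit.

For truthfulness and anonymity, we need the menus to converge. Fix $B$. By \eqref{eq:primal}, $D_i^\eps(B)$ is the maximum, over the vertices of a polytope that does not depend on $\eps$, of functions that are affine in $\log\eps$. So $D_i^\eps(B)-D_i^\eps(0)$ is affine in $\log\eps$ for all sufficiently small $\eps$. Since it lies between $0$ and $\int B_+$, it is eventually constant. By dominated convergence in \eqref{eq:u}, the limit $u_i(h):=\lim_{\eps\to0}u_i^\eps(h)$ exists for every $h\in\cH_i$. It depends only on the multiset of the other densities. Define $\cS_i$ and $U_i$ from this function as before. Then \eqref{eq:weak} holds by the same argument, and $A_i\in\cS_i$ because $A_i^\eps\in\cS_i^\eps$.

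The functions $u_i^\eps$ are $1$-Lipschitz, so they converge uniformly on bounded subsets of $\cH_i$. They are also monotone, so the infimum in \eqref{eq:U} is unchanged if we restrict it to $h\le1+\max f_i$. Therefore $U_i^\eps\to U_i$, and Lemma~\ref{lem:optimal} gives $v_i(A_i)=U_i$. Once again, $a_i$ receives a most valuable member of a menu that does not depend on her report, and her value is symmetric in the other reports.
\end{proof}

\section{Reducing the Disposal}
\label{sec:grid}

Divide the cake into $m$ equal intervals, which we call \emph{cells}. A cell that contains no breakpoint can simply be split evenly, so the difficulty lies in the remaining cells. Splitting them in a fixed way is truthful but creates envy. Discarding them is envy-free but rewards an agent for hiding her breakpoints. Mechanism~2 avoids both problems.

\begin{framed}
\noindent
\textbf{Mechanism~3} (for $n$ agents, with parameter $m$) \\

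\noindent
\emph{Step~1:} Run Mechanism~2 separately on each cell $[(k-1)/m,\,k/m]$, rescaled to $[0,1]$. \\

\noindent
\emph{Step~2:} Give each agent the union of her $m$ pieces.
\end{framed}

\begin{theorem}
\label{thm:main}
Let $n\ge2$ and $m\ge1$. Mechanism~3 is truthful, envy-free, and anonymous for $n$ agents with piecewise constant valuations. Moreover, on every profile:
\begin{itemize}
\item[(i)] the discarded cake has length at most $b/m$, where $b$ is the number of points that are a breakpoint of some density;
\item[(ii)] every agent $a_i$ receives
\[
v_i(A_i)\ge\frac1n\Big(v_i([0,1])-\frac{\Var(f_i)}{m}\Big);
\]
\item[(iii)] every hungry agent receives positive value.
\end{itemize}
\end{theorem}

\begin{proof}
The allocation of a cell depends only on the reports in that cell, and values are additive across cells. Truthfulness, envy-freeness, and anonymity therefore follow from Theorem~\ref{thm:many}.

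By the same theorem, a cell with no breakpoint in its interior is allocated entirely. At most $b$ cells remain, which proves (i).

Let $\lambda_k$ and $\mu_k$ be the smallest and the largest value of $f_i$ in the interior of the $k$th cell. Theorem~\ref{thm:many} gives $v_i(A_i)\ge\sum_k\lambda_k/(nm)$, which proves (iii). Since $v_i([0,1])\le\sum_k\mu_k/m$ and $\sum_k(\mu_k-\lambda_k)\le\Var(f_i)$, it also proves (ii).
\end{proof}

\begin{corollary}
\label{cor:bounded}
For all $n$, $k$, $K$, and $\eps>0$, there is a truthful and envy-free mechanism for $n$ agents with arbitrary piecewise constant valuations that has the following properties. If every density has at most $k$ breakpoints, it allocates length at least $1-\eps$. If $f_i$ has at most $k$ breakpoints and $f_i\le K\cdot v_i([0,1])$, then $a_i$ receives at least $(1-\eps)\,v_i([0,1])/n$, whatever the other agents report.
\end{corollary}

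\begin{proof}
Apply Theorem~\ref{thm:main} with $m\ge k\max\{n,K\}/\eps$. In the first case $b\le nk$, and in the second case $\Var(f_i)\le kK\cdot v_i([0,1])$.
\end{proof}

Both relaxations are needed for two agents. Bu et al.~\cite{BST23} proved that there is a constant $\eps_0>0$ such that no deterministic truthful mechanism gives each of two agents a $(1-\eps_0)/2$ fraction of her total value on all piecewise constant profiles, even if disposal is allowed. Hence some cake must be discarded on some profile, and the error in (ii) must depend on the valuation. It is also worth noting that without disposal, truthfulness is incompatible with anonymity alone \cite[Theorem~3]{BHS20}.

An agent whose entire value is confined to a small part of one cell may receive no value under Mechanism~3. We end this section by showing that this can be avoided if we drop the convention that pieces are finite unions of intervals.

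\begin{theorem}
\label{thm:measurable}
Suppose that agents may be allocated arbitrary measurable sets. Then for all $n$ and $m$ there is a mechanism for piecewise constant valuations that has all the properties in Theorem~\ref{thm:main} and gives positive value to every agent with $v_i([0,1])>0$.
\end{theorem}

\begin{proof}
Mechanism~2 can be run on any measurable set $C$ of positive measure. Indeed, the nondecreasing map $x\mapsto|C\cap[0,x]|/|C|$ carries the normalized Lebesgue measure on $C$ to the Lebesgue measure on $[0,1]$, and it turns piecewise constant densities into piecewise constant densities. We run the mechanism on $[0,1]$ and take preimages in $C$.

Enumerate as $J_1,J_2,\dots$ the open intervals with rational endpoints that lie inside a single cell. Inductively choose pairwise disjoint, closed, nowhere dense sets $C_k\subseteq J_k$ of positive measure. This is possible because $J_k\setminus(C_1\cup\dots\cup C_{k-1})$ contains an interval. Run Mechanism~2 on each $C_k$, and on the remainder of each cell if that remainder has positive measure. These countably many sets partition the cake up to a null set, and each lies inside one cell, so the proof of Theorem~\ref{thm:main} applies unchanged. If $v_i([0,1])>0$, then $f_i$ is a positive constant on some $J_k$, and $a_i$ receives positive value from $C_k$.
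\end{proof}

\section{Conclusion and Future Work}

We have shown that a deterministic mechanism can be exactly truthful and exactly envy-free for any number of agents with piecewise constant valuations, while discarding an arbitrarily small amount of cake per breakpoint.

Our value guarantee deteriorates for densities that are concentrated on very short intervals. In particular, our results do not decide whether a truthful mechanism with disposal can guarantee a constant fraction of the proportional share for all piecewise constant valuations, or whether exact proportionality is achievable for some $n\ge3$. We also do not know whether Theorem~\ref{thm:measurable} remains true when pieces must be finite unions of intervals.

Two further questions concern the construction itself. Mechanism~2 is specified by finite-dimensional convex programs, but we have not shown that it can be implemented in polynomial time. Finally, it would be interesting to find an analogue for chore division that leaves only a small part of the chore undone.

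\end{document}
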